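\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\DI}{\mathbf{DI}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the zero-one law for improvements to Dirichlet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleinbock, Str\"ombergsson and Yu found a series that governs the Lebesgue measure of the set of $\psi$-Dirichlet matrices. We give a short proof of their theorem, for all dimensions and weights, and without the extra hypothesis in the divergence case that was later removed by Str\"ombergsson and Yu. The main step is a new proof of their estimate for the measure of the set of lattices that almost tile space by cubes. It uses the Fourier transform of the cube and does not need Haj\'os's theorem. Apart from textbook facts, the only result we quote is the effective equidistribution of expanding translates of a torus in the space of lattices.
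\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix positive integers $m,n$ and put $d=m+n$. Fix also positive weights $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_n$ with $\sum_i\alpha_i=\sum_j\beta_j=1$. Given a positive function $\psi$ and a real $m\times n$ matrix $A$, consider the system
\begin{equation}\label{system}
|(Aq-p)_i|<\psi(t)^{\alpha_i}\quad(1\le i\le m),\qquad |q_j|<t^{\beta_j}\quad(1\le j\le n)
\end{equation}
in the unknowns $p\in\Z^m$ and $q\in\Z^n\smallsetminus\{0\}$. The matrix $A$ is called \emph{$\psi$-Dirichlet} if \eqref{system} is solvable for every large $t$. These matrices form a subset $\DI_{\alpha,\beta}(\psi)$ of the torus $M_{m,n}(\R/\Z)$.

By Dirichlet's theorem, in its weighted form, every matrix is $\psi$-Dirichlet when $\psi(t)=c/t$ with $c>1$. For $c<1$ and equal weights almost no matrix is, by work of Davenport and Schmidt \cite{DS}. Kleinbock and Wadleigh \cite{KW} asked what happens when $t\psi(t)$ increases to $1$, and answered the question for $m=n=1$ using continued fractions. Kleinbock, Str\"ombergsson and Yu \cite{KSY} treated all dimensions, with an additional hypothesis in the divergence case. Str\"ombergsson and Yu \cite{SY}, building on the measure estimates of \cite{KSY}, then removed that hypothesis.

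\subsection{Main results}
Put
\[
\varkappa=\frac{d^2+d-4}{2},\qquad \lambda=\frac{d(d-1)}2,\qquad
\Phi(r)=r^{\varkappa}\log^{\lambda}\Bigl(\frac1r\Bigr)\quad(0<r<1).
\]

\begin{thm}[\cite{KSY,SY}]\label{main}
Let $t_0>0$ and let $\psi:[t_0,\infty)\to(0,\infty)$ be such that $F(t):=1-t\psi(t)$ is positive and decreasing. Then $\DI_{\alpha,\beta}(\psi)$ has full Lebesgue measure if the series
\begin{equation}\label{series}
\sum_{k\ge t_0}\frac{\Phi(F(k))}{k}
\end{equation}
converges, and measure zero if it diverges.
\end{thm}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.2]{KSY}. There $\psi$ is also assumed continuous and decreasing, and the divergence case is proved under the further condition
\[
\liminf_{x\to\infty}\frac{\sum_{t_0\le k\le x}k^{-1}\Phi(F(k))\log(1/F(k))}{\bigl(\sum_{t_0\le k\le x}k^{-1}\Phi(F(k))\bigr)^2}=0.
\]
In \cite{SY} the monotonicity of $F$ is also relaxed to a local regularity condition. We do not treat that extension.
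\end{remark}

The function $\Phi$ comes from the geometry of numbers. Let $G=\SL_d(\R)$, let $X=G/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$, and let $\mu$ be its invariant probability measure. Writing $\|\cdot\|$ for the supremum norm, set
\[
K_r=\{\Lambda\in X: \|v\|\ge e^{-r}\text{ for all }v\in\Lambda\smallsetminus\{0\}\}\qquad(r\ge0).
\]
This compact set is denoted $\Delta^{-1}[0,r]$ in \cite{KSY}. We also give a new proof of the second main result of that paper.

\begin{thm}[{\cite[Theorem 1.3]{KSY}}]\label{measure}
As $r\to0^+$ we have $\mu(K_r)\asymp r\Phi(r)$.
\end{thm}

\subsection{Discussion of the proofs}
As in \cite{KSY}, we view Theorem \ref{main} as a shrinking target problem with targets $K_r$, following the approach of \cite{Dani,KM99,KW}.

The hardest step in \cite{KSY} is the upper bound in Theorem \ref{measure}. It is proved there by finding a basis matrix $g$ with $g_{ii}=1+O(r)$ and $g_{ij}g_{ji}=O(r)$. This takes Haj\'os's classification of lattice tilings by cubes \cite{Hajos}, a delicate choice of representatives, and a case analysis of the holes in a packing. We obtain relations of the same shape from the dual lattice. If $\Lambda\in K_r$, then the Fourier transform of the unit cube is $O(r)$ at every nonzero point of $\Lambda^*$. Evaluating it at two kinds of points gives the two relations. The only fact about tilings that we need is the elementary Lemma \ref{neighbors}.

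For exact tilings the vanishing of this Fourier transform on the dual lattice is classical; see Kolountzakis \cite{Kol}. Frijio \cite{Fri} has recently studied the stability of lattice cube tilings, taking Haj\'os's theorem as an input. He records a related Parseval identity for the overlap of the cubes.

For the lower bound we use the sign pattern found in \cite[Section 3]{KSY}. We keep all off-diagonal entries below $r^{1/3}$, which makes the determinant condition harmless. The resulting lattices contain a vector close to a coordinate axis, so their orbits cannot come back to the target for a time of order $\log(1/r)$. The idea of controlling short-range correlations with such smaller targets is due to Str\"ombergsson and Yu \cite{SY}.

Finally, we integrate along the orbit over long, widely separated blocks of time, with $r$ constant on each block. This makes it unnecessary to estimate the measure of thickened targets. It also lets us use the equidistribution theorem of \cite{BG} as it is stated there, whereas \cite{SY} needs a variant extracted from its proof.

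\subsection*{Notation and conventions}
For a matrix, $\|\cdot\|$ is the operator norm induced by the supremum norm. The standard basis of $\R^d$ is $e_1,\dots,e_d$. Monotonicity is meant in the weak sense. We write $a\ll b$ or $a=O(b)$ for $|a|\le Cb$, and $a\asymp b$ for $a\ll b\ll a$. Unless stated otherwise, constants depend only on $d$ in Sections \ref{sec:pre}--\ref{sec:upper}, and only on $m,n$ and the weights afterwards.

\section{Some preliminaries for Theorem \ref*{measure}}\label{sec:pre}

\subsection{Haar measure and coordinates}\label{sec:haar}
Let $\nu$ be the Haar measure on $G$ that agrees locally with $\mu$. For $\Lambda\in X$ and a Borel set $\Omega\subset G$ we have $\mu(\Omega\Lambda)\le\nu(\Omega)$, with equality if $g\mapsto g\Lambda$ is injective on $\Omega$. Near the identity $I$, the entries $g_{ij}$ with $(i,j)\ne(d,d)$ are smooth coordinates on $G$. So on a small neighborhood of $I$, the measure $\nu$ is comparable to Lebesgue measure in these coordinates. Both bounds in Theorem \ref{measure} will appear in the form
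\begin{equation}\label{count}
r^{d-1}\Bigl(r\log\frac1r\Bigr)^{\lambda}=r\Phi(r),
\end{equation}
with one factor for each of $d-1$ diagonal entries and one for each pair $(g_{ij},g_{ji})$.

The dual lattice of $\Lambda$ is $\Lambda^*=\{\xi\in\R^d:\xi\cdot v\in\Z\text{ for all }v\in\Lambda\}$. The map $\Lambda\mapsto\Lambda^*$ takes $\mu$ to a $G$-invariant probability measure, and hence preserves $\mu$.

\subsection{Lattice tilings by cubes}\label{sec:tilings}
Fix $\Lambda\in K_0$. For $\sigma\in\{\pm1\}^d$ define the half-open unit cube
\[
C_\sigma=\{y\in\R^d:0\le\sigma_ky_k<1\text{ for all }k\}.
\]
We recall why \emph{every translate $x+C_\sigma$ contains exactly one point of $\Lambda$}. It contains at most one, since two of its points are at distance less than $1$. The number of points has mean $1$ over $x\in\R^d/\Lambda$, so it equals $1$ for almost every $x$. Since $\Lambda$ is discrete, this number is unchanged when $x$ is replaced by $x-y$ with $y\in C_\sigma$ small enough. Such $y$ form a set of positive measure, so the number is $1$ for every $x$.

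Let $w_i^\sigma$ be the point of $\Lambda$ in $e_i+C_\sigma$. Let $J_i$ be the set of indices $k$ such that $(w_i^\sigma)_k\neq0$ for some $\sigma$.

\begin{lem}\label{neighbors}
For each $i$ the following hold.
\begin{enumerate}
\item $(w_i^\sigma)_i=1$ for every $\sigma$. In particular $i\in J_i$.
\item The vectors $w_i^\sigma$, $\sigma\in\{\pm1\}^d$, span the same subspace as the vectors $e_k$, $k\in J_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\sigma_i=-1$, then the $i$th coordinate of $w_i^\sigma$ lies in $(0,1]$ and the others lie in $(-1,1)$. As $\Lambda\in K_0$, the $i$th coordinate is $1$. The same vector therefore lies in the cube obtained by reversing $\sigma_i$. By uniqueness this covers the case $\sigma_i=1$.

(2) Let $a\in\R^d$ be orthogonal to every $w_i^\sigma$. We must show that $a_k=0$ for all $k\in J_i$. Write $w_i^\sigma=e_i+z^\sigma$ with $z^\sigma\in C_\sigma$, so that $a\cdot z^\sigma=-a_i$ for all $\sigma$. Choosing $\sigma$ to match the signs of $a$, and then those of $-a$, gives $-a_i\ge0$ and $-a_i\le0$. Thus $a_i=0$, and $a\cdot z^\sigma=0$ for all $\sigma$.

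Given any $\sigma'$, let $\sigma$ agree with the signs of $a$ on the support of $a$, and with $\sigma'$ elsewhere. All terms of the sum $a\cdot z^\sigma=0$ are nonnegative, so $z^\sigma$ vanishes on the support of $a$. Hence $z^\sigma\in C_{\sigma'}$, and uniqueness gives $z^{\sigma'}=z^\sigma$. So every $w_i^{\sigma'}$ vanishes on the support of $a$, as required.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Let $K_r'$ be the compact set of those $\Lambda\in K_r$ that contain a vector $v$ with
\begin{equation}\label{axis}
|v_k|\le r^{1/3}\quad(k<d),\qquad |v_d-1|\le r.
\end{equation}
The lower bound in Theorem \ref{measure} already holds for this subset.

\begin{prop}\label{lower}
For small $r>0$ we have $\mu(K'_r)\gg r\Phi(r)$.
\end{prop}

\begin{proof}
Let $\ve>0$ be small, and put $\tau_j=\ve^{2/3-j/(3d)}$ for $0\le j<d$. Let $\Omega$ be the set of $g\in G$ satisfying
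\begin{equation}\label{omega}
|g_{ii}-1|<\ve\quad(i<d),\qquad
2\tau_{j-1}<-g_{ij}<\tau_j,\quad 0<g_{ji}<\frac{\ve}{|g_{ij}|}\quad(1\le j<i\le d).
\end{equation}
These conditions make every off-diagonal entry smaller than $\ve^{1/3}$ in absolute value. A nontrivial permutation is either a transposition or moves at least three indices. In both cases the off-diagonal entries in its term of the determinant have product $O(\ve)$. Thus \eqref{omega} implies
\[
\det g=(1+O(\ve))\,g_{dd}+O(\ve),
\]
where the error terms do not involve $g_{dd}$. Each choice of the other entries subject to \eqref{omega} therefore gives exactly one $g\in\Omega$, and $|g_{dd}-1|\le C\ve$ for a constant $C\ge1$. In particular $\Omega$ shrinks to $I$ as $\ve\to0$. By Section \ref{sec:haar},
\[
\mu(\Omega\Z^d)\asymp\ve^{d-1}\prod_{j<i}\int_{2\tau_{j-1}}^{\tau_j}\frac{\ve\,dy}{y}\asymp\ve\Phi(\ve).
\]

We claim that $\|gx\|\ge1-C\ve$ for all $g\in\Omega$ and all nonzero $x\in\Z^d$. If $\|x\|\ge2$, this follows from $\|g-I\|\le\frac12$. Otherwise $x\in\{0,\pm1\}^d$, and we may assume that its last nonzero coordinate is $1$. Let $j$ be the last index with $x_j=-1$, or $j=0$ if there is none. Let $i$ be the first index after $j$ with $x_i=1$. Then
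\[
(gx)_i=\sum_{k\le j}g_{ik}x_k+g_{ii}+\sum_{k>i}g_{ik}x_k.
\]
The last sum has nonnegative terms. If $j\ge1$, the first sum is at least $|g_{ij}|-\sum_{k<j}|g_{ik}|$. This is positive because $|g_{ik}|>2|g_{i,k-1}|$ for $2\le k<i$. Hence $(gx)_i\ge g_{ii}\ge1-C\ve$, proving the claim.

Now take $\ve=r/(2C)$. Then $1-C\ve\ge e^{-r}$, and $v=ge_d$ satisfies \eqref{axis}. Hence $\Omega\Z^d\subset K_r'$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\subsection{Passing to the dual lattice}
The Fourier transform of the cube $Q=(-\frac12,\frac12)^d$ is
\[
S(\xi)=\int_Qe^{2\pi i\,\xi\cdot x}\,dx=\prod_{k=1}^d\frac{\sin\pi\xi_k}{\pi\xi_k}.
\]
For $r\ge0$ let
\[
Z_r=\{\Lambda\in X:|S(\xi)|\le r\text{ for all }\xi\in\Lambda\smallsetminus\{0\}\}.
\]

\begin{lem}\label{fourier}
If $\Lambda\in K_r$, then $\Lambda^*\in Z_{2dr}$.
\end{lem}

\begin{proof}
The cube $e^{-r}Q$ embeds in the torus $\R^d/\Lambda$, and its complement there has volume $1-e^{-dr}\le dr$. For nonzero $\xi\in\Lambda^*$, the character $e^{2\pi i\,\xi\cdot x}$ has integral zero over the torus. So its integral over $e^{-r}Q$ has absolute value at most $dr$. The set $Q\smallsetminus e^{-r}Q$ contributes at most another $dr$ to $S(\xi)$.
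\end{proof}

\subsection{Bounds on diagonal entries and symmetric pairs}

\begin{prop}\label{local}
For every $\Lambda\in K_0$ there is an open neighborhood $\cO_\Lambda$ of $I$ in $G$ with the following property. If $I+Y\in\cO_\Lambda$ and $(I+Y)\Lambda\in Z_r$, then
\[
Y_{ii}=O(r)\quad\text{for all }i,\qquad Y_{ij}Y_{ji}=O(r)\quad\text{for all }i\ne j.
\]
Here and in the proof the constants depend on $\Lambda$.
\end{prop}

\begin{proof}
The function $\sin(\pi x)/(\pi x)$ is positive on $(-1,1)$ and has simple zeros at $\pm1$. There are only finitely many $\xi\in\Lambda$ with $\|\xi\|=1$. So if $\cO_\Lambda$ is small enough, then $\|Y\|\le1$ and each such $\xi$ satisfies
\begin{equation}\label{key}
\prod_{k:\,|\xi_k|=1}|(Y\xi)_k|\ll|S(\xi+Y\xi)|\le r.
\end{equation}

Let $w_i^\sigma$ and $J_i$ be as in Section \ref{sec:tilings}. Taking $\xi=w_i^\sigma$ in \eqref{key} gives $(Yw_i^\sigma)_i=O(r)$ for every $\sigma$. By Lemma \ref{neighbors}(2), it follows that
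\begin{equation}\label{row}
Y_{ik}=O(r)\qquad\text{for all }k\in J_i.
\end{equation}
This proves the bound on $Y_{ii}$. It also proves the bound on $Y_{ij}Y_{ji}$ if $j\in J_i$ or $i\in J_j$.

Suppose then that $j\notin J_i$ and $i\notin J_j$. Choose the signs $\sigma_k$ so that
\begin{equation}\label{signs}
\sigma_kY_{jk}Y_{ji}\ge0\quad(k\in J_i),\qquad \sigma_kY_{ik}Y_{ij}\ge0\quad(k\notin J_i),
\end{equation}
and put $u=w_i^\sigma$ and $v=w_j^\sigma$. The vector $\xi=u-v$ has $\xi_i=1$ and $\xi_j=-1$. For every other $k$ we have $|\xi_k|<1$, because $\sigma_ku_k$ and $\sigma_kv_k$ both lie in $[0,1)$. Since $(Yu)_i$ and $(Yv)_j$ are $O(r)$, the estimate \eqref{key} gives
\[
(Yv)_i\,(Yu)_j=O(r).
\]
On the other hand, by the definition of $J_i$ and by \eqref{row},
\[
(Yu)_j=Y_{ji}+\sum_{k\in J_i,\ k\ne i}Y_{jk}u_k,\qquad
(Yv)_i=Y_{ij}+\sum_{k\notin J_i,\ k\ne j}Y_{ik}v_k+O(r).
\]
By \eqref{signs}, no term of the first sum has sign opposite to $Y_{ji}$, and no term of the second has sign opposite to $Y_{ij}$. Hence $|Y_{ji}|\le|(Yu)_j|$ and $|Y_{ij}|\le|(Yv)_i|+O(r)$. Multiplying gives $Y_{ij}Y_{ji}=O(r)$.
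\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{measure}]
The sets $Z_r$ are closed, and they decrease to $Z_0$ as $r\to0^+$. Since $S>\frac12$ near the origin, $Z_{1/2}$ is compact by Mahler's criterion. Since $S$ has no zero in $(-1,1)^d$, we have $Z_0\subset K_0$. Take each $\cO_\Lambda$ inside the coordinate neighborhood of Section \ref{sec:haar}. Finitely many of the open sets $\cO_\Lambda\Lambda$, $\Lambda\in Z_0$, cover $Z_0$. By compactness the same sets cover $Z_r$ for all small $r$.

For fixed $C$, the region $\{(x,y)\in[-1,1]^2:|xy|\le Cr\}$ has area $O(r\log\frac1r)$. So by Proposition \ref{local} and \eqref{count}, each of these finitely many sets meets $Z_r$ in a set of measure $O(r\Phi(r))$. Lemma \ref{fourier} now gives $\mu(K_r)\le\mu(Z_{2dr})\ll r\Phi(r)$.
\end{proof}

\section{Some preliminaries for Theorem \ref*{main}}

\subsection{Dynamical interpretation}
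Let $\omega$ be the smallest of the $d$ weights, and put
\[
g_s=\diag(e^{\alpha_1s},\dots,e^{\alpha_ms},e^{-\beta_1s},\dots,e^{-\beta_ns}),\qquad
\Lambda_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}\Z^d.
\]
The following form of Dani's correspondence is enough for us.

\begin{lem}\label{dani}
Let $t>\max\{t_0,1\}$.
\begin{enumerate}
\item If $F(t)\le\frac12$ and \eqref{system} has no solution, then $g_{\log t}\Lambda_A\in K_{2F(t)}$.
\item If $0<\rho\le F(t)/2$ and $g_{\rho+\log t}\Lambda_A\in K_{\omega\rho}$, then \eqref{system} has no solution.
\end{enumerate}
\end{lem}

\begin{proof}
As $\psi(t)<1$, a nonzero integer pair $(p,q)$ satisfying \eqref{system} has $q\ne0$. So for any $\rho\in\R$, the system is solvable exactly when $g_{\rho+\log t}\Lambda_A$ has a nonzero point $(x,y)$ in the box
\[
|x_i|<\bigl(e^\rho(1-F(t))\bigr)^{\alpha_i},\qquad |y_j|<e^{-\rho\beta_j}.
\]
For $\rho=0$ and $F(t)\le\frac12$, the box contains all vectors of norm less than $e^{-2F(t)}$, because $e^{-2F(t)}\le1-F(t)$. For $0<\rho\le F(t)/2$ we have $e^\rho(1-F(t))\le e^{-\rho}$, so every vector in the box has norm less than $e^{-\omega\rho}$.
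\end{proof}

\subsection{Effective equidistribution}
Fix a basis of the Lie algebra of $G$. Each basis element $H$ acts on $f\in C_c^\infty(X)$ by $\frac{d}{dt}f(\exp(tH)\Lambda)|_{t=0}$. Let $\|f\|_{C^\ell}$ be the largest supremum norm of a function obtained from $f$ by at most $\ell$ such differentiations. On the torus $M_{m,n}(\R/\Z)$ we use the usual $C^\ell$ norm, and $\int\cdots\,dA$ denotes integration against its Lebesgue probability measure.

\begin{thm}[{\cite[Corollary 2.4]{BG}}]\label{BG}
There are an integer $\ell\ge1$ and $\delta>0$ such that for all smooth $h$ on $M_{m,n}(\R/\Z)$, all $f\in C_c^\infty(X)$ and all $s,s'>0$,
\begin{align}
\int h(A)f(g_s\Lambda_A)\,dA&=\mu(f)\int h\,dA+O\bigl(e^{-\delta s}\|h\|_{C^\ell}\|f\|_{C^\ell}\bigr),\label{single}\\
\int f(g_s\Lambda_A)f(g_{s'}\Lambda_A)\,dA&=\mu(f)^2+O\bigl(e^{-\delta\min\{s,s',|s-s'|\}}\|f\|_{C^\ell}^2\bigr).\label{double}
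\end{align}
\end{thm}

These are the cases of one and two factors in the cited result, which refines theorems of Kleinbock and Margulis \cite{KM12} and of Kleinbock, Shi and Weiss \cite{KSW}. In \cite{BG}, $f$ is measured by the maximum of its supremum, Lipschitz and $L^2$ Sobolev norms. Each of these is $O(\|f\|_{C^\ell})$. We fix $\ell$ and $\delta$ from now on.

Conjugation by $g_s$ multiplies the $(i,j)$ entry of $A$ by $e^{(\alpha_i+\beta_j)s}\le e^{2s}$. Hence
\begin{equation}\label{growth}
\|A\mapsto f(g_s\Lambda_A)\|_{C^\ell}\ll e^{2\ell s}\|f\|_{C^\ell}\qquad(s>0).
\end{equation}

\subsection{Smooth approximations}
Let $\cO_r$ be the set of $g\in G$ with $\|g-I\|<r$ and $\|g^{-1}-I\|<r$. The definitions give
\begin{equation}\label{perturb}
\cO_rK_{r'}\subset K_{r+r'},\qquad g_sK_r\subset K_{r+|s|}.
\end{equation}
For small $r$, rescaling a fixed bump function in local coordinates gives a smooth $\theta_r\ge0$ with compact support in $\cO_r$ and integral $1$, whose derivatives of order at most $\ell$ have $L^1$ norm $O(r^{-\ell})$. For a compact set $E\subset X$, define the \emph{$r$-smoothing} of $E$ by
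\[
f(\Lambda)=\int_G\theta_r(g)\mathbf 1_E(g^{-1}\Lambda)\,d\nu(g).
\]
Derivatives of $f$ fall on $\theta_r$, so $f\in C_c^\infty(X)$ and
\begin{equation}\label{smooth}
0\le f\le1,\qquad \mu(f)=\mu(E),\qquad \|f\|_{C^\ell}\ll r^{-\ell}.
\end{equation}
Moreover $f$ vanishes outside $\cO_rE$, and $f(\Lambda)=1$ whenever $\cO_r\Lambda\subset E$.

\subsection{Time spent near the targets}
The next lemma is our version of the disjointness property in \cite{SY}.

\begin{lem}\label{return}
Let $r$ be small and let $f$ be the $r$-smoothing of $K'_r$. For every $\Lambda\in X$ and every interval $J$ of length at most $\frac14\log\frac1r$,
\[
\frac1r\int_Jf(g_s\Lambda)\,ds\le\frac6\omega.
\]
\end{lem}

\begin{proof}
Suppose that $f$ is nonzero at $g_s\Lambda$ and at $g_{s+u}\Lambda$, where $0<u\le\frac14\log\frac1r$. It suffices to show that $u\le6r/\omega$. Since $g_s\Lambda\in\cO_rK_r'$, by \eqref{axis} this lattice has a nonzero vector $v$ with $|v_k|\le3r^{1/3}$ for $k<d$ and $|v_d|\le1+3r$. The first $d-1$ coordinates of $g_uv$ have absolute value at most $3r^{1/12}<e^{-2r}$. But $g_{s+u}\Lambda\in K_{2r}$ by \eqref{perturb}. Therefore $e^{-2r}\le|(g_uv)_d|\le e^{3r-\omega u}$, and the bound on $u$ follows.
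\end{proof}

\section{Proof of Theorem \ref*{main}}

We may assume that $F(t)\to0$. Otherwise \eqref{series} diverges, and we replace $F(t)$ by $(\log t)^{-1/\varkappa}$ for large $t$. This enlarges $\DI_{\alpha,\beta}(\psi)$ and keeps the series divergent.

Fix $B\ge\max\{3,20\ell/\delta\}$, and let $\cT$ be the set of all sufficiently large powers of $B$. The function $\Phi$ is increasing near $0$, so $\Phi(F(t))$ is eventually decreasing. Group the terms of \eqref{series} into the ranges $e^{aT}\le k<e^{aBT}$, on which $\sum1/k\asymp T$. For $a=1$ and for $a=2$ this shows that
\begin{equation}\label{condense}
\eqref{series}\text{ converges}\quad\Longleftrightarrow\quad\sum_{T\in\cT}T\,\Phi\bigl(F(e^{aT})\bigr)<\infty.
\end{equation}
We will also use that $\Phi(cr)\asymp\Phi(r)$ as $r\to0$ for fixed $c>0$, and that $\sum_{T\in\cT}T\Phi(T^{-2})<\infty$, which holds because $\varkappa\ge1$.

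\subsection{The convergence case}
For $T\in\cT$ put $r=r_T=\max\{2F(e^T),T^{-2}\}$. By \eqref{condense}, $\sum_TT\Phi(r_T)<\infty$. Let $f_T$ be the $r$-smoothing of $K_{3r}$, which equals $1$ on $K_{2r}$ by \eqref{perturb}. Set
\[
N_T(A)=\frac1r\int_T^{2BT}f_T(g_s\Lambda_A)\,ds.
\]
By \eqref{single}, \eqref{smooth} and Theorem \ref{measure},
\[
\int N_T\,dA\ll T\Phi(r_T)+T^{2\ell+3}e^{-\delta T}.
\]
The right side is summable, so $\sum_TN_T(A)<\infty$ for almost every $A$.

Suppose that \eqref{system} has no solution for $t=e^s$, where $T\le s\le BT$. Then $g_s\Lambda_A\in K_r$ by Lemma \ref{dani}(1). By \eqref{perturb} the orbit stays in $K_{2r}$ during the time interval $[s,s+r]$, so $N_T(A)\ge1$. For almost every $A$ this happens for only finitely many $T$. The intervals $[T,BT]$ cover all large $s$, so almost every $A$ is $\psi$-Dirichlet. \qed

\subsection{The divergence case}
Now put $r=r_T=\frac\omega4F(e^{2T})$, so that $\sum_TT\Phi(r_T)=\infty$ by \eqref{condense}. Remove from $\cT$ every $T$ with $r_T<T^{-2}$. The sum still diverges. Let $f_T$ be the $r$-smoothing of $K_r'$, and set
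\[
N_T(A)=\frac1r\int_T^{2T}f_T(g_s\Lambda_A)\,ds,\qquad M_T=\frac Tr\,\mu(K_r').
\]
Proposition \ref{lower} gives $M_T\gg T\Phi(r_T)$, so $\sum_TM_T=\infty$. Since $r\ge T^{-2}$, by \eqref{single} and \eqref{smooth} every smooth $h$ satisfies
\begin{equation}\label{mean}
\int hN_T\,dA=M_T\int h\,dA+O\bigl(e^{-\delta T/2}\|h\|_{C^\ell}\bigr).
\end{equation}
In particular $N_T$ has mean $M_T+O(e^{-\delta T/2})$. We now estimate the covariances of the functions $N_T$.

\smallskip
\emph{Different blocks.} Let $T<T'$ be in $\cT$, so that $T'\ge BT$. By \eqref{growth} and the choice of $B$,
\[
\|N_T\|_{C^\ell}\ll T^{2\ell+3}e^{4\ell T}\ll e^{5\ell T}\le e^{\delta T'/4}.
\]
Applying \eqref{mean} to $N_{T'}$ with $h=N_T-\int N_T\,dA$ gives $\Cov(N_T,N_{T'})\ll e^{-\delta T'/4}$. The sum of these bounds over all pairs $T<T'$ is finite.

\smallskip
\emph{A single block.} Let $R=\delta^{-1}(2\ell+2+\varkappa)\log\frac1r$. Split the integral
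\[
\int N_T^2\,dA=\frac1{r^2}\int_T^{2T}\!\!\int_T^{2T}\!\!\int f_T(g_s\Lambda_A)f_T(g_{s'}\Lambda_A)\,dA\,ds'\,ds
\]
according to whether $|s-s'|\le R$. For fixed $s$, the range $|s-s'|\le R$ is covered by $O(1)$ intervals of length $\frac14\log\frac1r$. Integrating first in $s'$ and using Lemma \ref{return}, we see that this part is $O(\int N_T\,dA)$. On the other part we use \eqref{double}, in which the minimum equals $|s-s'|$. That part is at most
\[
M_T^2+O\bigl(Tr^{-2-2\ell}e^{-\delta R}\bigr)=M_T^2+O(Tr^\varkappa)=M_T^2+O(M_T).
\]
Subtracting the square of the mean gives $\Var(N_T)\ll M_T+e^{-\delta T/2}$.

\smallskip
Let $M(x)=\sum_{T\le x}M_T$. We have shown that $\sum_{T\le x}N_T$ has mean $M(x)+O(1)$ and variance $O(M(x)+1)$. By Chebyshev's inequality, for large $x$ this sum exceeds $M(x)/2$ outside a set of measure $O(1/M(x))$. Since $M(x)\to\infty$, it follows that $\sum_TN_T(A)=\infty$ for almost every $A$.

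For such $A$ there are infinitely many $T$ with $N_T(A)>0$. For each of them, $g_s\Lambda_A\in\cO_rK_r'\subset K_{2r}$ for some $s\in[T,2T]$. Put $\rho=2r/\omega$ and $t=e^{s-\rho}$. Then $\rho=F(e^{2T})/2\le F(t)/2$, so \eqref{system} has no solution for this $t$, by Lemma \ref{dani}(2). As $t\ge e^{T-1}$, these values of $t$ are unbounded, and $A$ is not $\psi$-Dirichlet. \qed

\end{document}
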